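\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\hd}{H_{n,d}}
\newcommand{\h}{H_{n,2d}}
\newcommand{\p}{P_{n,2d}}
\newcommand{\sq}{\Sigma_{n,2d}}
\newcommand{\ql}{Q_{\ell}}
\newcommand{\wl}{W_{\ell}}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Separating Nonnegative Forms from Sums of Squares by Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman proved that if a nonnegative ternary sextic or quaternary quartic is not a sum of squares, then this can be read off from its values on a complete intersection of nine or eight points, at most two of which are not real. We give a short proof of this theorem. The points are supplied by Bertini's theorem, and everything we need to know about them follows from one identity, obtained by applying Cramer's rule to a $2\times 2$ or $3\times 3$ matrix. The proof does not use extreme rays, the Cayley-Bacharach theorem, or the commutative algebra of complete intersections.
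\end{abstract}

\maketitle

\section{Introduction}

A sum of squares of real polynomials takes no negative values. Hilbert discovered in 1888 that the converse is false, and that for homogeneous polynomials it first fails for sextics in three variables and quartics in four variables \cite{Hilbert}. His construction rests on the linear relation among the values of a cubic at the nine common points of two plane cubics, and on its analogue for the eight common points of three quadrics in space.

Blekherman showed that in these two cases such configurations of points detect every nonnegative form that is not a sum of squares \cite{Ble12}. His proof goes through the extreme rays of the cone dual to the sums of squares. It uses a criterion of Ramana and Goldman \cite{RG}, a classification of the rays of rank one, and the Gorenstein property of complete intersections. He then expresses each remaining ray through point evaluations, using that the homogeneous ideal of a transverse complete intersection is radical. Finally he bounds the number of complex points by the Cayley-Bacharach theorem and a count of negative eigenvalues. The later treatments in \cite{Ble15} and \cite{BSV} are more general and use the same kind of algebra. Recently Mao and Wang showed that for sextics all nine points can be taken real \cite[Proposition 4.2 and Lemma 5.1]{MW}; their argument takes Blekherman's description of the extreme rays as its starting point.

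We show that an elementary identity can do the work of this algebra. The identity writes the separating functional as a combination of point evaluations, shows that no coefficient is zero, and rules out a second pair of complex points.

\subsection{Main Results}
We keep the notation of \cite{Ble12}. Thus $\hd$ is the space of real forms of degree $d$ in $n$ variables, and $\sq\subseteq\p\subset\h$ are the cones of sums of squares and of nonnegative forms. We say that $n-1$ forms \textit{intersect transversely} if their gradients are linearly independent at each of their common zeroes in $\co\mathbb{P}^{n-1}$. The following are Theorems 1.1 and 1.2 of \cite{Ble12}.

\begin{theorem}[Blekherman]\label{main36}
Let $p\in P_{3,6}\setminus\Sigma_{3,6}$. There are cubics $q_1,q_2\in H_{3,3}$ intersecting transversely in $9$ points of $\co\mathbb{P}^2$, at most $2$ of them nonreal, with the following property. For any affine representatives $z_1,\dots,z_9$ of these points there are $\mu_i\in\co$ such that
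$$\ell(f)=\sum_i\mu_if(z_i)$$
is a real linear functional on $H_{3,6}$ that is nonnegative on $\Sigma_{3,6}$ and negative at $p$.
\end{theorem}

\begin{theorem}[Blekherman]\label{main44}
Let $p\in P_{4,4}\setminus\Sigma_{4,4}$. There are quadrics $q_1,q_2,q_3\in H_{4,2}$ intersecting transversely in $8$ points of $\co\mathbb{P}^3$, at most $2$ of them nonreal, with the following property. For any affine representatives $z_1,\dots,z_8$ of these points there are $\mu_i\in\co$ such that
$$\ell(f)=\sum_i\mu_if(z_i)$$
is a real linear functional on $H_{4,4}$ that is nonnegative on $\Sigma_{4,4}$ and negative at $p$.
\end{theorem}

We treat the two cases together. From now on $(n,d)$ is $(3,3)$ or $(4,2)$, and $s=d^{n-1}$ is the number of points. The proof relies on two numerical coincidences:
\begin{equation}\label{numbers}
(n-1)(d-1)=d+1,\qquad \dim\hd=10=(s-1)+(n-1).
\end{equation}
We quote only the closedness of $\sq$ (see for instance \cite[Lemma 2.1]{BSV}) and the theorems of Bertini and B\'ezout, all of which the original proof also uses.

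The plan of choosing a separating functional whose kernel has no common zeroes, and taking the $q_i$ in this kernel, is Blekherman's. Section \ref{dual} is a shortened version of that step. The new argument is in Section \ref{identity}. The interpolation polynomials used there go back to Kronecker's proof of the Euler-Jacobi formula \cite{Kronecker}, as does the observation that they share their leading part; see \cite[\S 2]{Soprunov}. The determinant that defines them is the Bezoutian, a standard tool in the theory of residues \cite{CD}.

The proofs of Theorems \ref{main36} and \ref{main44} end in Section \ref{proofs}. Section \ref{real} is a supplement. There we combine the identity with the perturbation argument of Mao and Wang to make all the points real, for quartics as well as sextics.

\section{Separating Functionals}\label{dual}

For a linear functional $\ell\in\h^*$ let $\ql$ be the quadratic form $\ql(f)=\ell(f^2)$ on $\hd$. Its kernel is
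$$\wl=\{f\in\hd \mid \ell(fg)=0\ \text{ for all } g\in\hd\}.$$
The dual cone $\sq^*$ consists of those $\ell$ for which $\ql$ is positive semidefinite. For such $\ell$, the equality $\ell(f^2)=0$ implies $f\in\wl$. Common zeroes of forms are always taken in $\co\mathbb{P}^{n-1}$.

The following lemma is a variant of \cite[Corollary 2.3]{Ble12} that avoids extreme rays.

\begin{lemma}\label{separate}
Let $p\in\p\setminus\sq$. There is $\ell\in\sq^*$ such that $\ell(p)<0$ and $\wl$ has no common zeroes.
\end{lemma}

\begin{proof}
Since $\sq$ is a closed convex cone, some $\ell\in\sq^*$ has $\ell(p)<0$. Choose one with $\dim\wl$ as large as possible, and suppose that all forms in $\wl$ vanish at a point $\gamma$.

Pick a representative $z\in\co^n$ of $\gamma$ with $p(z)\geq0$. If $\gamma$ is real we take $z$ real, and otherwise we multiply any representative by a suitable complex number. In the second case $\operatorname{Re}z$ and $\operatorname{Im}z$ are linearly independent, so in both cases there is a real linear form $\lambda$ with $\lambda(z)=1$. For $t\geq0$ put
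$$\ell_t(f)=\ell(f)-t\operatorname{Re}f(z).$$
Then $\ell_t(p)<0$ and $\wl\subseteq W_{\ell_t}$. The form induced by $Q_{\ell_t}$ on $\hd/\wl$ is positive definite for $t=0$, and is negative at $\lambda^d$ for large $t$. Hence its smallest eigenvalue is zero for some $t$. For this $t$ we have $\ell_t\in\sq^*$ and $\dim W_{\ell_t}>\dim\wl$, contrary to the choice of $\ell$.
\end{proof}

We use the theorems of Bertini \cite[Corollary III.10.9]{Hartshorne} and B\'ezout \cite[Proposition 8.4]{Fulton} in the following standard form.

\begin{theorem}\label{bertini}
Let $V$ be a complex vector space of forms of degree $d$ in $n$ variables with no common zeroes. Then all tuples $(q_1,\dots,q_{n-1})$ in a nonempty Zariski open subset of $V^{n-1}$ intersect transversely, in exactly $d^{n-1}$ points.
\end{theorem}

If $V$ is the complex span of a real subspace $W\subseteq\hd$, then such tuples are dense in $W^{n-1}$, because a nonzero polynomial on $V^{n-1}$ cannot vanish on a nonempty open subset of $W^{n-1}$.

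\section{Functionals on a Transverse Intersection}\label{identity}

In this section $\ell\in\h^*$ is any functional, and $q_1,\dots,q_{n-1}\in\wl$ intersect transversely in a set $\Gamma$ of $s$ points. After a real change of coordinates, $x_n$ vanishes at no point of $\Gamma$. We set $x_n=1$. Then $\Gamma$ is a subset of $\co^{n-1}$ that is stable under conjugation, and forms of degree $k$ become polynomials of degree at most $k$ in $x=(x_1,\dots,x_{n-1})$. We allow complex coefficients and extend $\ell$ by complex linearity.

\begin{lemma}\label{key}
There are polynomials $D_a$, $a\in\Gamma$, of degree at most $d+1$ with the following properties.
\begin{enumerate}
\item[(i)] $D_a$ vanishes on $\Gamma\setminus\{a\}$, and $D_a(a)=\det\big(\partial q_i/\partial x_j(a)\big)\neq0$.
\item[(ii)] The differences $D_a-D_b$ have degree at most $d$.
\item[(iii)] Let $c_a=\ell(D_a)$. For all $a,b\in\Gamma$ and all $g$ of degree at most $d$,
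\begin{equation}\label{star}
\ell\big(g\,(D_a-D_b)\big)=c_a\,g(a)-c_b\,g(b).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $g$ of degree at most $d$ consider the row vector $\delta g(x,y)=\int_0^1\nabla g\big(y+t(x-y)\big)\,dt$. Its entries are polynomials of total degree at most $d-1$ in $(x,y)$, and
$$g(x)-g(y)=\delta g(x,y)\,(x-y),\qquad \delta g(y,y)=\nabla g(y).$$
Let $M(x,y)$ be the square matrix with rows $\delta q_1,\dots,\delta q_{n-1}$, and define
$$D_a(x)=\det M(x,a).$$
If $q$ is the column of the $q_i$, then $q(x)=M(x,a)(x-a)$ for $a\in\Gamma$. By Cramer's rule,
\begin{equation}\label{cramer}
D_a(x)\,(x-a)=\adj M(x,a)\;q(x).
\end{equation}
This shows that $D_a$ vanishes on $\Gamma\setminus\{a\}$. The matrix $M(a,a)$ is the Jacobian matrix of $q$ at $a$, which is invertible by transversality. This proves (i).

Let $(R_1,\dots,R_{n-1})$ be the row vector $\delta g\cdot\adj M$. Multiplying \eqref{cramer} on the left by $\delta g(x,a)$ gives
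\begin{equation}\label{multiply}
\big(g(x)-g(a)\big)D_a(x)=\sum_i R_i(x,a)\,q_i(x).
\end{equation}
The polynomials $\det M$ and $R_i$ have total degree at most $(n-1)(d-1)=d+1$ in $(x,y)$, so their terms of degree $d+1$ in $x$ do not involve $y$. Therefore $D_a-D_b$ and $R_i(x,a)-R_i(x,b)$ have degree at most $d$, and in particular (ii) holds. Subtracting \eqref{multiply} for $b$ from \eqref{multiply} for $a$, we get
$$g\,(D_a-D_b)-g(a)D_a+g(b)D_b=\sum_i\big(R_i(x,a)-R_i(x,b)\big)\,q_i.$$
Since $q_i\in\wl$, the functional $\ell$ vanishes on the right side. This is (iii).
\end{proof}

\begin{lemma}\label{weights}
For all $f$ of degree at most $2d$ we have
$$\ell(f)=\sum_{a\in\Gamma}\mu_af(a),\qquad\text{where}\quad \mu_a=\frac{c_a}{D_a(a)}.$$
If $\ell\neq0$ and $\wl$ has no common zeroes, then every $c_a$ is nonzero.
\end{lemma}

\begin{proof}
Fix $b\in\Gamma$ and consider the polynomials
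\begin{equation}\label{basis}
D_a-D_b\quad(a\in\Gamma\setminus\{b\}),\qquad q_1,\dots,q_{n-1}.
\end{equation}
They are linearly independent: at a point $a\neq b$ of $\Gamma$ only $D_a-D_b$ is nonzero, and the $q_i$ are independent by transversality. By \eqref{numbers} they are a basis of the polynomials of degree at most $d$. It is thus enough to check the formula for $f=g\,(D_a-D_b)$ and $f=gq_i$, with $\deg g\leq d$. In the first case it is \eqref{star}, and in the second both sides are zero.

For $g\in\wl$ the left side of \eqref{star} is zero, so
\begin{equation}\label{constant}
c_a\,g(a)=c_b\,g(b)\qquad\text{for all } g\in\wl \text{ and } a,b\in\Gamma.
\end{equation}
If $\wl$ has no common zeroes and some $c_a$ is zero, then \eqref{constant} forces every $c_b$ to be zero, and so $\ell=0$.
\end{proof}

\subsection{Conjugate Pairs}
Two pairs of complex points would give a sum of two squares vanishing on $\Gamma$, and this is enough to exclude them.

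\begin{lemma}\label{pairs}
Suppose that $\ell\in\sq^*$ is nonzero and $\wl$ has no common zeroes. Then at most $2$ points of $\Gamma$ are nonreal.
\end{lemma}

\begin{proof}
Otherwise $\Gamma$ contains four distinct points $a,\bar a,b,\bar b$. Let $u=D_a-D_b$. Write $u=u_1+\sqrt{-1}\,u_2$ with real polynomials $u_1,u_2$, and let $\bar u=u_1-\sqrt{-1}\,u_2$. Since $u$ vanishes at $\bar a$ and $\bar b$, the polynomial $\bar u$ vanishes at $a$ and $b$. Taking $g=\bar u$ in \eqref{star} gives
$$\ell(u_1^2)+\ell(u_2^2)=\ell(\bar uu)=0.$$
Hence $u_1,u_2\in\wl$, and the left side of \eqref{star} is zero for every $g$. Choosing $g$ with $g(a)=1$ and $g(b)=0$ gives $c_a=0$, which contradicts Lemma \ref{weights}.
\end{proof}

\section{Proofs of Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorems \ref{main36} and \ref{main44}]
Lemma \ref{separate} gives $\ell\in\sq^*$ such that $\ell(p)<0$ and $\wl$ has no common zeroes. By Theorem \ref{bertini} there are real forms $q_1,\dots,q_{n-1}\in\wl$ intersecting transversely in $s$ points. By Lemma \ref{weights} the functional $\ell$ is a combination of evaluations at representatives of these points, and other representatives only rescale the coefficients. By Lemma \ref{pairs} at most two of the points are nonreal.
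\end{proof}

The Cayley-Bacharach relation comes out of this argument as a consequence. Take $f\in\wl$ that does not vanish identically on $\Gamma$. By \eqref{constant} the number $c_af(a)$ is a nonzero constant, so the equality $\ell(fg)=0$ reads $\sum_a g(a)/D_a(a)=0$ for all $g\in\hd$.

\section{Fully Real Intersections}\label{real}

Nothing in this section is needed above. We prove the following refinement.

\begin{theorem}\label{allreal}
In Theorems \ref{main36} and \ref{main44} the forms $q_i$ can be chosen so that all the intersection points are real.
\end{theorem}

For sextics this is due to Mao and Wang, and the covering and perturbation arguments below are theirs \cite[\S 4]{MW}. They count real points with the Eisenbud-Levine-Khimshiashvili degree formula. We use the next lemma instead, which covers both cases. Its first two assertions are known from \cite[\S 2.1]{Ble12}, and the third is the classical formula for the global residue.

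\begin{lemma}\label{jacobian}
Suppose that $\ell\in\sq^*$ is nonzero and $\wl$ has no common zeroes. Then $\dim\wl=n$, and every $\ell'\in\h^*$ with $\wl\subseteq W_{\ell'}$ is a multiple of $\ell$. If $J\in\h$ is the Jacobian determinant of a basis of $\wl$, then on every transverse intersection $\Gamma$ of $n-1$ forms in $\wl$ we have
$$\mu_aJ(a)=\ell(J)/s\neq0\qquad\text{for all } a\in\Gamma.$$
\end{lemma}

\begin{proof}
By Lemma \ref{pairs} the set $\Gamma$ has a real point. A form in $\wl$ vanishing there vanishes on all of $\Gamma$ by \eqref{constant}, so its expansion in the basis \eqref{basis} involves only the $q_i$. Hence $\wl$ has a basis $q_1,\dots,q_n$, where $q_n$ has no zeroes on $\Gamma$. By \eqref{constant} the coefficients $\mu_a$ are proportional to $1/\big(q_n(a)D_a(a)\big)$. The same holds for the coefficients of $\ell'$, since \eqref{constant} and the formula of Lemma \ref{weights} do not require positivity. Thus $\ell'$ is a multiple of $\ell$.

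A change of basis or of coordinates only rescales $J$, so we may compute it from $q_1,\dots,q_n$. By Euler's identity the last column of the Jacobian matrix at $(a,1)$ may be replaced by $(0,\dots,0,d\cdot q_n(a))^T$. Therefore $J(a)=d\cdot q_n(a)D_a(a)$, and $\mu_aJ(a)$ is a nonzero constant. Its sum over $\Gamma$ is $\ell(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allreal}]
Take $\ell$ from Lemma \ref{separate}, and let $F=(q_1,\dots,q_n)$ and $J$ be as in the last proof. Changing the sign of $q_n$ if necessary, assume that $\ell(J)>0$.

We claim that $J(v)=0$ for some nonzero $v\in\rr^n$. Otherwise $F/\|F\|$ is a local diffeomorphism of the sphere $\mathbb{S}^{n-1}$ to itself, hence a covering, hence injective because $n\geq3$. But the real points of $\Gamma$ give at least six unit vectors that are sent to the two points $(0,\dots,0,\pm1)$.

Next we arrange that $J(v)<0$. The Jacobian matrix at $v$ is a surjective linear function of $F\in(\hd)^n$, and every singular matrix is a limit of matrices with negative determinant. So there are linearly independent tuples $F_k\to F$ whose Jacobian determinants satisfy $J_k(v)<0$. In view of the trivial relations between pairs of entries, the ideal generated by $F_k$ has dimension at most $10n-\binom n2=\dim\h-1$ in degree $2d$. Choose $\ell_k\in\h^*$ vanishing on this subspace and having the same norm as $\ell$. By Lemma \ref{jacobian} the only possible limit points of the $\ell_k$ are $\pm\ell$, so after changing signs $\ell_k\to\ell$.

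Fix a complement $U$ of $\wl$ in $\hd$. For large $k$ the form $Q_{\ell_k}$ is positive definite on $U$, and $U$ is also a complement of the span of $F_k$, which lies in $W_{\ell_k}$. Hence $\ell_k\in\sq^*$ and $F_k$ is a basis of $W_{\ell_k}$. For large $k$ we also have $\ell_k(p)<0$ and $\ell_k(J_k)>0$, and $F_k$ has no common zeroes. Replacing $\ell,F$ by $\ell_k,F_k$, we may assume that $J(v)<0<\ell(J)$.

Now choose $n-1$ independent forms in $\wl$ vanishing at $v$. Their gradients at $v$ are independent, so by the implicit function theorem every nearby real tuple has a real common zero near $v$. By Theorem \ref{bertini} we obtain a transverse intersection $\Gamma$ of forms in $\wl$ containing a real point $b$ with $J(b)<0$. Then $\mu_b<0$ by Lemma \ref{jacobian}. Suppose that $a\in\Gamma$ is nonreal, and let $u=D_a-D_b$. The sum of two squares $\bar uu$ vanishes on $\Gamma\setminus\{b\}$, so $\ell(\bar uu)=\mu_b|D_b(b)|^2<0$. This is impossible. Thus $\Gamma$ is real, and Lemma \ref{weights} gives $\ell$ the required form.
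\end{proof}

\end{document}
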